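\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Soft scalarons in ACT-ion: a blue tilt from Starobinsky pre-inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a correction to the Starobinsky spectrum that comes from a local process at the onset of inflation and raises the tilt across the CMB window. The shift symmetry of the plateau gives soft scalaron emission an Adler zero, and the spectrum is multiplied by $1+k/k_A$ with $k_A>0$. The three-body decay of a heavy relic realizes this form up to a sharp edge. One parameter then fixes both the tilt and the running. With standard reheating, $N_*=54$, matching the Atacama Cosmology Telescope (ACT) value $n_s=0.9743$ predicts $\alpha_s=0.009$, compared with the measured $0.0062\pm0.0052$. We also show that the oscillations attributed to pre-inflationary kination leave the fitted tilt unchanged to $3\times10^{-4}$, and that the phase-locked states proposed for ACT need correlations across the diameter of the event horizon. Pre-inflationary quanta can supply the required tilt only if inflation begins at most $7.5$ e-folds before pivot exit.
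\end{abstract}

\maketitle

Inflation explains both the uniformity of the Universe and the perturbations seen in the Cosmic Microwave Background (CMB) \cite{Starobinsky,Guth}. Starobinsky's model fits the Planck data with a single parameter \cite{Planck}. Adding ACT, lensing and baryon acoustic oscillation data (P-ACT-LB), however, gives a scalar index $n_s=0.9743\pm0.0034$. When the running is freed, the same data give $\alpha_s=0.0062\pm0.0052$ \cite{ACT1,ACT2}. Including the South Pole Telescope gives nearly the same $n_s$ \cite{SPT}, although part of the shift may reflect a tension between data sets \cite{Ferreira}. The model predicts $n_s\approx0.964$ and a small negative running. Higher-curvature terms or stiff reheating can raise $n_s$ \cite{DelGrosso}. A different possibility is that the potential and reheating are standard, and that the spectrum remembers how inflation began.

Ajith, Kuralkar, Panda and Vidyarthi \cite{AKPV} proposed that a heavy mode decays into scalarons and starts a kination era before inflation. They obtained an oscillating spectral index whose envelope comes within $2\sigma$ of ACT. Other authors reach the ACT value by choosing an excited initial state \cite{BC,Maity,AY}. In those works the Bogoliubov coefficients are parametrized, so the running is either fitted or inherited from the ansatz. Deriving a suitable state was left as an open problem in \cite{BC}.

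Here we derive such a state. We keep the idea of a heavy field decaying into scalarons from \cite{AKPV}, but compute the spectrum of the emitted quanta. They raise the tilt itself, with no appeal to an envelope, and they tie the running to the tilt. Complete derivations are in the Supplementary Material.

We work in the Einstein frame, with potential
\begin{equation}
V=\frac34M^2M_P^2\left(1-e^{-\sqrt{2/3}\,\phi/M_P}\right)^2,
\end{equation}
and take the scalaron $\phi$ to start at rest, or slowly rolling, on the plateau. For $N_*=54$ e-folds after exit of the pivot $k_*=0.05\,{\rm Mpc}^{-1}$, the Bunch-Davies (BD) predictions are $n_s^{\rm BD}=0.9643$ and $\alpha_s^{\rm BD}=-0.0006$. The plateau Hubble rate is $H=6.1\times10^{-6}M_P$. We therefore need $\Delta n_s=0.0100$. Let inflation begin at scale factor $a_0$, and define $k_0=a_0H$ and $\delta N=\ln(k_*/k_0)$. As a proxy for the range that determines $n_s$, we use the window $0.01\le k\,{\rm Mpc}\le0.25$.

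In any homogeneous and isotropic state, the scalar spectrum is
\begin{equation}\label{eq:T}
\mathcal P_s=\mathcal P_s^{\rm BD}\,T(k),\qquad T=1+2n_k+o_k .
\end{equation}
Here $n_k\ge0$ is the scalaron occupation number, and $o_k$ is a phase-sensitive pair term. We first ask which of the two can tilt the spectrum.

In the de Sitter limit, the transfer function of \cite{AKPV} is the one obtained from a flat-space vacuum at the onset of inflation, as for an earlier radiation era \cite{VF,Das}. With $x=k/k_0$,
\begin{equation}\label{eq:T0}
T_0=1+\frac{\cos2x}{x^2}-\frac{\sin2x}{x^3}+\frac{1-\cos2x}{2x^4}.
\end{equation}
Its local slope is $-2\sin(2x)/x$ at large $x$. For the best fit $\delta N=5.72$ of \cite{AKPV}, the envelope of this slope at the pivot is $0.0066$, which accounts for the reported enhancement. But the slope changes sign every $\pi k_0/2$, and $|T_0-1|<2.8\times10^{-4}$ throughout the window. The fitted tilt therefore changes by less than $3\times10^{-4}$.

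The cancellation is general. Let $L=1/k_0$ be the radius of the event horizon at the onset. Suppose that the correlators there agree with those of the flat vacuum at separations $|r-2L|<d$. The state may otherwise be mixed and non-Gaussian. Then
\begin{equation}\label{eq:avg}
\int_0^\infty\! dk\,W\,(T-T_0)=\int_0^\infty\! dk\,W\left(2n_k-\frac1{2x^4}\right)
\end{equation}
for a class of non-negative windows $W$ of width $\sim1/d$, centered on any wavenumber. The hypothesis holds, for example, for noise injected locally during kination, which spreads only to $r=L$.

For such states the averaged spectrum is governed by $\bar T=1+2n_k\ge1$, up to terms of order $x^{-2}$. A nonzero, slowly varying pair term, as used in \cite{BC,Maity,AY}, instead requires correlations between antipodal points of the event horizon. This makes precise the remark in \cite{FGP} that a constant Bogoliubov phase seems unphysical.

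Without those correlations, a blue tilt needs real quanta whose occupation \emph{increases} with momentum. A thermal population \cite{BMR} has the opposite trend. The quanta also carry energy, which must not exceed $V$ when inflation starts. For any shape of $n_k$, the tilt fitted to $\bar T$ over the window then obeys
\begin{equation}\label{eq:bound}
\Delta n_s\le\frac{9\pi^2}{2e(\ln5)^3}\frac{M_P^2}{H^2}\,e^{-4\delta N}.
\end{equation}
For $\Delta n_s=0.01$ this gives $\delta N\le7.5$. Related backreaction bounds on the range of excited modes appear in \cite{FGP,ALP}.

The symmetry of the plateau provides the required rise. Suppose that the non-gravitational interactions of $\phi$ respect $\phi\to\phi+{\rm const}$. The scalaron is then sourced by the divergence of a current. Starting from a state without scalarons, we find for sub-horizon modes
\begin{equation}\label{eq:soft}
n_k=\tfrac12\,k\,S(k),\qquad S(k)\ge0,
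\end{equation}
where $S$ is the spectral density of the current on the light cone. The factor $k$ is the Adler zero \cite{Adler}. If $S$ approaches a nonzero constant $1/k_A$ below the microscopic scale of the source, then
\begin{equation}\label{eq:linear}
\bar T(k)=1+\frac{k}{k_A},\qquad k_A>0 .
\end{equation}
A regular source without the symmetry would give $n_k\propto1/k$ and a red shift. Differentiating \eqref{eq:linear} and eliminating $k_A$, we obtain our main prediction,
\begin{equation}\label{eq:relation}
\boxed{\ \alpha_s=\alpha_s^{\rm BD}+\Delta n_s\,(1-\Delta n_s),\qquad \Delta n_s>0.\ }
\end{equation}

Corrections linear in $k$ also arise from boundary operators \cite{SSS}, but those belong to the oscillating term $o_k$. Derivative noise has been studied in \cite{Nacir,SCP} as a source that acts throughout inflation. Here it acts only at the beginning, which is what produces the scale dependence.

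We now give a model in which $S$ can be calculated. Add a heavy scalar $X$ of constant Einstein-frame mass $m$ and a light scalar $Y$, with
\begin{equation}\label{eq:Lint}
\mathcal L_{\rm int}=-\frac{1}{2\Lambda^2}\,XY\,\partial_\mu\phi\,\partial^\mu\phi .
\end{equation}
At an initial time $t_i$, the $X$ particles form a cold gas of energy density $\rho_i$, and there are no scalarons. The decay $X\to Y\phi\phi$ has width $\Gamma=m^5/(24576\pi^3\Lambda^4)$. Its scalaron energy distribution is proportional to $E^3$ all the way to the endpoint $E=m/2$. The density of states grows as $E^2$, so the occupation is linear in momentum. Redshift preserves this form.

Let $\hat a=a/a_i$ and $k_c=a_im/2$, and let $\langle\cdot\rangle_d$ denote the average over decay times. At leading order in $n_k$ and $k_0/k$, and for \emph{any} expansion history,
\begin{align}
T(k)&=1+\frac{k}{k_A}\,\Theta\!\left(\frac{k}{k_c}\right),\label{eq:model}\\
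\frac{k_c}{k_A}&=\frac{256\pi^2\rho_i}{m^4}\,\langle\hat a^{-4}\rangle_d .\label{eq:kA}
\end{align}
Here $\Theta(z)=1$ for $z\le1$, and $\Theta$ falls as a power for $z>1$. Once $k_c$ lies above the window, the spectrum within it depends on the new sector only through $k_A$.

Table~\ref{tab:pred} gives the predictions. Fixing $k_A$ from the ACT value of $n_s$ yields a running $0.6\sigma$ from the measured one. A least-squares fit over the window gives almost the same answer as differentiation at the pivot.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $k_A$ [Mpc$^{-1}$] & $n_s$ & $\alpha_s$\\ \hline
Bunch-Davies & $\infty$ & $0.9643$ & $-0.0006$\\
Eq.~\eqref{eq:linear}, pivot & $4.95$ & $0.9743$ & $0.0093$\\
Eq.~\eqref{eq:linear}, window & $6.4$ & $0.9743$ & $0.0087$\\
P-ACT-LB & & $0.9743(34)$ & $0.0062(52)$
\end{tabular}
\end{ruledtabular}
\caption{Starobinsky inflation with $N_*=54$. In the two middle rows, $n_s$ fixes $k_A$ and $\alpha_s$ is predicted. All three theory rows have tensor-to-scalar ratio $r=0.0036$.}
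\label{tab:pred}
\end{table}

The energy of the quanta can be accommodated. Take $\rho_i=3V$ and $\Gamma=2H$, so that the Universe decelerates at first and starts to inflate as $X$ decays and dilutes. For $k_A=4.95\,{\rm Mpc}^{-1}$ and $k_c=0.3\,{\rm Mpc}^{-1}$, there is a solution with
\begin{gather}
0.040<m/M_P<0.047,\qquad 3.7<m/\Lambda<3.9,\nonumber\\
5.9<\delta N<6.4 .\label{eq:bench}
\end{gather}
These intervals are analytic bounds on that solution. The loop parameter is $m^2/(16\pi^2\Lambda^2)\approx0.09$.

The gas initially exceeds the inflaton kinetic energy, a regime set aside in \cite{FGP}. We therefore keep it in the Friedmann equation. It has fallen below $3\times10^{-6}V$ by the time the first mode of the window exits. The excess power reaches $6\%$ at $k_c$ and is below $0.1\%$ at $k=1\,{\rm Mpc}^{-1}$.

We set out to raise the Starobinsky tilt by a calculable pre-inflationary process, with the potential and reheating unchanged. Soft scalaron emission does this. It reaches the central ACT value, where the oscillating spectrum of \cite{AKPV} gives no appreciable shift, and it replaces the free functions of \cite{BC,Maity,AY} by the relation \eqref{eq:relation}. The mechanism can be falsified. A confirmed $n_s\approx0.974$ with $\alpha_s$ well below $0.009$ would exclude \eqref{eq:linear} at $N_*=54$. The model also predicts a return to the Starobinsky spectrum beyond $k_c$.

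The result has limits. We have compared with published marginal constraints and have not run a likelihood analysis. The model needs two extra fields and a short inflationary era, and \eqref{eq:bound} shows that the second requirement is shared by any pre-inflationary population. Our calculation does not cover $k\sim k_0$, where fluctuations of the gas can add power. We thus make no claim about the low-$\ell$ deficit, or about how the scalaron reached the plateau, both of which are discussed in \cite{AKPV}.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{1}
\begin{center}
{\large\bf Supplementary Material for ``Soft scalarons in ACT-ion:\\ a blue tilt from Starobinsky pre-inflation''}
\end{center}

\section{Averaging over the oscillations of the spectrum}

We use the de Sitter limit, $a=-1/(H\tau)$ for $\tau\ge\tau_0=-L$. The field $q=a\,\delta\phi$ obeys $\partial_\tau^2q+(k^2-2/\tau^2)q=0$. With $x=-k\tau$, its BD mode function is $h/\sqrt{2k}$, where
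\begin{equation}
h=e^{ix}\left(1+\frac ix\right)=\psi_1+i\psi_2,\qquad \psi_1=\cos x-\frac{\sin x}{x},\qquad \psi_2=\sin x+\frac{\cos x}{x}.
\end{equation}
In this section primes denote $d/dx$, and $\psi_1\psi_2'-\psi_1'\psi_2=1$. In terms of the BD ladder operators,
\begin{equation}
q_{\bm k}=\frac{\psi_1Q_1+\psi_2Q_2}{\sqrt{2k}},\qquad Q_1=b_{\bm k}+b^\dagger_{-\bm k},\qquad Q_2=i(b_{\bm k}-b^\dagger_{-\bm k}).
\end{equation}
Only $Q_2$ survives as $x\to0$. Dropping the momentum delta function, $T=\langle Q_2Q_2^\dagger\rangle$. This gives \eqref{eq:T}, with
\begin{equation}
o_k=-2\,{\rm Re}\langle b_{\bm k}b_{-\bm k}\rangle=\tfrac12\langle Q_2Q_2^\dagger-Q_1Q_1^\dagger\rangle .
\end{equation}
Set $p=\partial_\tau q$. The Wronskian gives $Q_2=-\sqrt{2/k}\,(\psi_1p+k\psi_1'q)$ and $Q_1=\sqrt{2/k}\,(\psi_2p+k\psi_2'q)$. Let $P_{qq},P_{qp},P_{pp}$ be the symmetrized spectra at $\tau_0$, where $x=kL$. Then
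\begin{align}
T&=\frac2k\left[\psi_1^2P_{pp}+2k\psi_1\psi_1'P_{qp}+k^2\psi_1'^2P_{qq}\right],\\
o_k&=\frac1k\,{\rm Re}\left[h^2P_{pp}+2khh'P_{qp}+k^2h'^2P_{qq}\right].\label{eq:ok}
\end{align}

The flat vacuum has $P_{pp}=k/2$, $P_{qq}=1/(2k)$ and $P_{qp}=0$. Hence $T_0=\psi_1^2+\psi_1'^2$, which is \eqref{eq:T0}. Its occupation number satisfies $1+2n_k^0=(|h|^2+|h'|^2)/2=1+1/(2x^4)$. In terms of Bessel functions of argument $x$,
\begin{equation}
T_0=\frac{\pi}{2x}\left[x^2J_{3/2}^2+(2J_{3/2}-xJ_{5/2})^2\right].
\end{equation}
This is the transfer function of \cite{AKPV} at index $3/2$, with the Bessel argument read as $|k\tau_f|$.

Define $u=\ln(k/k_*)$ and $\lambda=\ln5$, so that the window is $|u|\le\lambda$. The least-squares slope of a function $g$ on the window is
\begin{equation}\label{eq:slope}
\Delta[g]=\frac{3}{2\lambda^3}\int_{-\lambda}^{\lambda}u\,g\,du,\qquad |\Delta[g]|\le\frac{3}{2\lambda}\max|g| .
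\end{equation}
For $\delta N=5.72$ we have $x>60.9$ in the window. There $|T_0-1|\le x^{-2}+x^{-3}+x^{-4}<2.8\times10^{-4}$, and so $|\Delta[\ln T_0]|<3\times10^{-4}$.

To prove \eqref{eq:avg}, let $\delta P$ denote the excess of each spectrum over the flat vacuum. Let $\delta C(r)$ be the corresponding correlator, a tempered distribution that vanishes for $|r-2L|<d$. Extend $\delta P$ evenly to $k<0$. Then
\begin{equation}
k^2\,\delta P(k)=2\pi k\int_{-\infty}^{\infty}r\,\delta C(|r|)\sin kr\,dr .
\end{equation}
The one-dimensional Fourier transform of $k^2\delta P$ is thus proportional to $\partial_r[r\,\delta C(|r|)]$. It vanishes within a distance $d$ of $\pm2L$.

Write $kh=e^{ikL}A$ and $k^2h'=e^{ikL}B$, where $A=k+i/L$ and $B=ik^2-k/L-i/L^2$. Equation \eqref{eq:ok} becomes
\begin{equation}
k^5\,\delta o_k={\rm Re}\left[e^{2ikL}G(k)\right],\qquad G=k^2\left(A^2\delta P_{pp}+2AB\,\delta P_{qp}+B^2\delta P_{qq}\right).
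\end{equation}
Multiplication by a polynomial does not enlarge Fourier support, so the transform of $G$ also vanishes within $d$ of $\pm2L$. Moreover $G(-k)=G(k)^*$, because $A(-k)=-A(k)^*$ and $B(-k)=-B(k)^*$.

Take $W=k^5w$, where $w$ is real, even and rapidly decreasing, with Fourier transform supported in $(-d,d)$. Then
\begin{equation}
\int_0^\infty W\,\delta o_k\,dk=\frac12\int_{-\infty}^\infty w\,G\,e^{2ikL}\,dk=0,
\end{equation}
since the last integral samples the transform of $G$ only where it vanishes. Substituting $\delta o_k=T-T_0-2(n_k-n_k^0)$ proves \eqref{eq:avg}.

A non-negative window centered on $\bar k$ is given by $w=g(k-\bar k)^2+g(k+\bar k)^2$. Here $g$ is real and even, with a smooth Fourier transform supported in $(-d/2,d/2)$.

\section{Bound on the duration of inflation}

The quanta have energy density $\rho=(2\pi^2a_0^4)^{-1}\int k^3n_k\,dk$ and pressure $\rho/3$. If any other components obey $\rho+3P\ge0$, acceleration at $a_0$ requires $\rho\le V=3H^2M_P^2$. Now $0\le\ln\bar T\le2n_k$, and $u\le e^{4u}/(4e)$ for all $u$. Equation \eqref{eq:slope} therefore gives
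\begin{equation}
\Delta[\ln\bar T]\le\frac{3}{4e\lambda^3k_*^4}\int k^3n_k\,dk=\frac{3\pi^2}{2e\lambda^3}\frac{a_0^4\rho}{k_*^4}\le\frac{9\pi^2}{2e\lambda^3}\frac{M_P^2}{H^2}\left(\frac{k_0}{k_*}\right)^4 .
\end{equation}
This is \eqref{eq:bound}. The numerical coefficient is $3.92$. For $\Delta n_s=0.01$ it implies $e^{4\delta N}\le1.06\times10^{13}$, or $\delta N\le7.5$.

\section{Soft emission from a shift-symmetric source}

Neglect $V_{,\phi\phi}$ on sub-horizon scales. In conformal coordinates, define $j^\mu=a^4\,\partial\mathcal L_{\rm int}/\partial(\partial_\mu\phi)$. Since $\mathcal L_{\rm int}$ depends on $\phi$ only through its gradient, the canonical momentum and its equation of motion are
\begin{equation}
\Pi=a^2\partial_\tau\phi+j^0,\qquad \partial_\tau\Pi=a^2\nabla^2\phi-\partial_ij^i .
\end{equation}
Let $f_{\bm k}$ be the positive-frequency solution of $\partial_\tau(a^2\partial_\tau f)=a^2\nabla^2f$, and set
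\begin{equation}
b_{\bm k}(\tau)=i\int d^3x\,\left(f^*_{\bm k}\Pi-a^2\phi\,\partial_\tau f^*_{\bm k}\right).
\end{equation}
Differentiating and integrating by parts in space gives the operator identity $\partial_\tau b_{\bm k}=i\int d^3x\,j^\mu\partial_\mu f^*_{\bm k}$. If $b_{\bm k}(\tau_i)\Psi=0$, the final occupation number in a comoving volume $\mathcal V$ is
\begin{equation}
n_k=\frac1{\mathcal V}\left\|\int d^4x\,j^\mu\,\partial_\mu f_{\bm k}^*\ \Psi\right\|^2 .
\end{equation}
This holds to all orders in the coupling.

While the source acts, $k\gg aH$. Then $f^*_{\bm k}=e^{-ik\hat k_\mu x^\mu}/(a\sqrt{2k})$, with $\hat k_\mu=(-1,\hat{\bm k})$, and $\partial_\mu f^*_{\bm k}=-ik\hat k_\mu f^*_{\bm k}$ up to relative order $aH/k$. We obtain \eqref{eq:soft}, with
\begin{equation}
S(k)=\frac1{\mathcal V}\left\|\int d^4x\,e^{-ik\hat k_\nu x^\nu}\,\frac{\hat k_\mu j^\mu}{a}\ \Psi\right\|^2 .
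\end{equation}
For a non-derivative source, the same steps apply with $\partial_\mu f^*$ replaced by $f^*$, and the prefactor is $1/(2k)$.

That $S$ tends to a nonzero constant is a condition on the source. It fails if there is a soft pole, and it fails for the two-body decay of a particle at rest. The next section verifies it for \eqref{eq:Lint}.

\section{Decay of the heavy field into scalaron modes}

We take $H\ll m_Y\ll m$ and neglect $m_Y$ in the kinematics. Label the scalarons $1,2$ and the $Y$ particle $3$, and let $s_{ij}$ be the squared invariant masses. The vertex \eqref{eq:Lint} gives $|\mathcal M|^2=s_{12}^2/(4\Lambda^4)$. Including the factor $1/2$ for identical scalarons,
\begin{equation}
d\Gamma=\frac12\,\frac{1}{256\pi^3m^3}\,\frac{s_{12}^2}{4\Lambda^4}\,ds_{12}\,ds_{23}.
\end{equation}
If scalaron $1$ has energy $E$, then $s_{23}=m^2-2mE$ and $0\le s_{12}\le2mE$. Integrating over $s_{12}$,
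\begin{equation}
\frac{d\Gamma}{dE}=\frac{mE^3}{384\pi^3\Lambda^4}\quad\left(0\le E\le\frac m2\right),\qquad \Gamma=\frac{m^5}{24576\pi^3\Lambda^4}.
\end{equation}
Each decay therefore yields scalarons with distribution $dN/dE=8E^3/(m/2)^4$, which integrates to two.

A decay at scale factor $a$ gives comoving momentum $k=aE$, with endpoint $\hat ak_c$. The decay time has distribution $\Gamma e^{-\Gamma(t-t_i)}dt$, which defines $\langle\cdot\rangle_d$. The initial comoving number density of parents is $N_X=a_i^3\rho_i/m$. Counting the emitted quanta,
\begin{equation}
\frac{k^2n_k}{2\pi^2}=N_X\left\langle\frac{8k^3}{(\hat ak_c)^4}\,\theta(\hat ak_c-k)\right\rangle_d .
\end{equation}
Using $N_X/k_c^3=8\rho_i/m^4$, we find
\begin{equation}
2n_k=\frac{256\pi^2\rho_i}{m^4}\,\frac{k}{k_c}\left\langle\hat a^{-4}\,\theta(\hat a-k/k_c)\right\rangle_d .
\end{equation}
This gives \eqref{eq:model} and \eqref{eq:kA}, with
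\begin{equation}
\Theta(z)=\frac{\langle\hat a^{-4}\,\theta(\hat a-z)\rangle_d}{\langle\hat a^{-4}\rangle_d}.
\end{equation}
Since $\hat a\ge1$, we have $\Theta=1$ for $z\le1$, whatever the value of $\Gamma$ and the form of $a(t)$.

\section{Background evolution through the onset of inflation}

Over the first few e-folds $V$ is constant to leading order in slow roll. With $\rho_r$ the density of the decay products, the background obeys
\begin{equation}
3M_P^2H(t)^2=V+\rho_X+\rho_r,\qquad \dot\rho_X=-[3H(t)+\Gamma]\rho_X,\qquad \dot\rho_r=-4H(t)\rho_r+\Gamma\rho_X .
\end{equation}
The function $\hat a(t)$ depends on $\rho_i$ and $\Gamma$, but not separately on $m$. For given $\rho_i$, $\Gamma$ and $k_c/k_A$, Eq.~\eqref{eq:kA} therefore has a unique solution for $m$. The width then fixes $\Lambda$, and $k_c$ fixes $a_i$.

The expansion rate decreases from $H_i$ to $H$, so $e^{H(t-t_i)}\le\hat a\le e^{H_i(t-t_i)}$. It follows that
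\begin{equation}\label{eq:encl}
\frac{\Gamma}{\Gamma+4H_i}\le\langle\hat a^{-4}\rangle_d\le\frac{\Gamma}{\Gamma+4H}.
\end{equation}
The fraction of parents that survive until $\hat a=z$ is at most $z^{-\Gamma/H_i}$. Applying the upper bound in \eqref{eq:encl} from that time onward gives
\begin{equation}\label{eq:tail}
\Theta(z)\le\frac{\Gamma+4H_i}{\Gamma+4H}\,z^{-4-\Gamma/H_i}\qquad(z>1).
\end{equation}

For $\rho_i=3V$ and $\Gamma=2H$ we have $H_i=2H$ and $1/5\le\langle\hat a^{-4}\rangle_d\le1/3$. With $k_c/k_A=0.0606$, Eq.~\eqref{eq:kA} reads $m^4=1.40\times10^{-5}\langle\hat a^{-4}\rangle_dM_P^4$. Hence
\begin{equation}
0.0408<\frac{m}{M_P}<0.0465,\qquad 199<\frac{m^4}{\Lambda^4}=24576\pi^3\,\frac{\Gamma}{m}<229 .
\end{equation}
Equation \eqref{eq:tail} becomes $\Theta\le\frac53z^{-5}$, so $T-1<9\times10^{-4}$ at $k=1\,{\rm Mpc}^{-1}$.

The total density of the gas satisfies $3V\hat a^{-4}\le\rho_X+\rho_r\le3V\hat a^{-3}$. Acceleration starts when $\rho_X+2\rho_r=2V$, which requires $(3/2)^{1/4}\le\hat a_0\le3^{1/3}$. Finally,
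\begin{equation}
\delta N=\ln\frac{k_*m}{2k_cH}-\ln\hat a_0 .
\end{equation}
The first term lies between $6.32$ and $6.46$, which completes \eqref{eq:bench}.

The mode $k=0.01\,{\rm Mpc}^{-1}$ exits at $\hat a>110$. By then $(\rho_X+\rho_r)/V<3\times10^{-6}$, far below the slow-roll parameter $\epsilon=2.3\times10^{-4}$. All modes in the window thus freeze out on the usual slow-roll trajectory.

\section{Size of the neglected terms}

The following are order-of-magnitude estimates for the solution \eqref{eq:bench}. They support the leading-order treatment but are not rigorous bounds.

\emph{Medium effects.} Bose enhancement and rescattering are suppressed by the occupation number, $n_k\lesssim0.03$, with coefficients that may be several. They respect the shift symmetry, so at $k\ll k_c$ their main effect is to change $k_A$.

\emph{Loops.} The decay amplitude is odd in $1/\Lambda^2$, as follows from $X\to-X$. Its first correction has relative size $[m^2/(16\pi^2\Lambda^2)]^2\sim10^{-2}$. The background velocity allows $X\to Y\phi$, with a branching ratio of order $384\pi^2\dot\phi^2/m^4\sim10^{-5}$.

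\emph{Pair term.} The decays feed $o_k$ through a time integral with phase $e^{2ik\tau}$, whereas $n_k$ accumulates without a phase. Integration by parts gives $|o_k|\sim n_k\,a_i(\Gamma+4H_i)/k\sim10^{-4}$. This term oscillates rapidly in $k$. The vacuum contribution is of order $(k_0/k)^2$ and also oscillates, as in \eqref{eq:T0}.

\emph{Shot noise.} The gas has density contrast $\delta$ with dimensionless spectrum $k^3/(2\pi^2N_X)$. It sources a potential $\Phi\sim(k_i/k)^2\delta$, where $k_i=a_iH_i<2\times10^{-4}\,{\rm Mpc}^{-1}$. Even resonant forcing for a full Hubble time gives only $\delta\phi\sim(\dot\phi/H)\Phi$. This then redshifts by a factor $k_i/k$ before horizon exit. Relative to the observed amplitude $\mathcal A_s$, the added power is at most of order
\begin{equation}
\frac{1}{\mathcal A_s}\left(\frac{k_i}{k}\right)^6\frac{k^3}{2\pi^2N_X}\sim10\left(\frac{k_i}{k}\right)^3 .
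\end{equation}
This is about $10^{-4}$ at the lower edge of the window and $10^{-6}$ at the pivot. It is not negligible at $k\sim k_0$, which is why we exclude the lowest multipoles.

\section{Evaluation of the spectral parameters}

Let $F=e^{\sqrt{2/3}\,\phi/M_P}$. Slow roll ends at $F_e=1+2/\sqrt3$, and $N_*=\frac34[F-F_e-\ln(F/F_e)]=54$ gives $F=77.74$. To leading order in slow roll,
\begin{equation}
\epsilon=\frac{4}{3(F-1)^2}=2.26\times10^{-4},\quad n_s^{\rm BD}=1-\frac{8(F+1)}{3(F-1)^2}=0.9643,\quad \alpha_s^{\rm BD}=-\frac{32F(F+3)}{9(F-1)^4}=-6.4\times10^{-4}.
\end{equation}
The normalization $\mathcal A_s=T(k_*)H^2/(8\pi^2\epsilon M_P^2)=2.1\times10^{-9}$ gives $H=6.1\times10^{-6}M_P$. The tensor-to-scalar ratio is $r=16\epsilon/T(k_*)=0.0036$.

With $y=k_*/k_A$, Eq.~\eqref{eq:linear} gives
\begin{equation}
\Delta n_s=\frac{y}{1+y},\qquad \alpha_s-\alpha_s^{\rm BD}=\frac{y}{(1+y)^2}=\Delta n_s(1-\Delta n_s).
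\end{equation}
Setting $\Delta n_s=0.0100$ yields $k_A=4.95\,{\rm Mpc}^{-1}$ and $\alpha_s=0.0093$.

For the window fit, we project $\ln\bar T\approx ye^u$ onto quadratic polynomials on $|u|\le\lambda$. Using $\sinh\lambda=12/5$ and $\cosh\lambda=13/5$, to first order in $y$,
\begin{align}
\Delta n_s&=\frac{3y}{\lambda^3}\left(\lambda\cosh\lambda-\sinh\lambda\right)=1.284\,y,\\
\alpha_s-\alpha_s^{\rm BD}&=\frac{15y}{\lambda^5}\left[(\lambda^2+3)\sinh\lambda-3\lambda\cosh\lambda\right]=1.199\,y .
\end{align}
The same $\Delta n_s$ now gives $k_A=6.4\,{\rm Mpc}^{-1}$ and $\alpha_s=0.0087$, as listed in Table~\ref{tab:pred}.

\end{document}
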